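# A short proof that Taylor expansion is not conservative over infinitary β-reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerda and Vaux Auclair proved that a reduction between Taylor expansions need not come from an infinitary β-reduction. Their counterexample is a λ-term called the Accordion. We give a short proof of non-conservativity from the definitions, over every semiring with fractions. Our counterexample is WWW, where W = λx.λw. w (λb. b x) w. Each of its reducts has exactly one redex. The reduction of Taylor expansions comes from one rule: stop an approximant when its size equals the number of the current stage. We also give a shorter proof for the Accordion itself.

## 1. The result

Write $\mathcal T(M)$ for the Taylor expansion of Ehrhard and Regnier [5], $\twoheadrightarrow$ for pointwise resource reduction, and $\to^\infty$ for 001-infinitary β-reduction [7].

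Vaux [9] proved that $M\to^*N$ implies $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$. Cerda and Vaux Auclair extended this to $M\to^\infty N$ [2, 3]. They then showed that the converse of this extension fails, first for Boolean coefficients [2] and later over every semiring with fractions [4, Theorem 4.4].

To state their counterexample, put $\langle X\rangle=\lambda b.\,bX$ with $b$ fresh. Write $Z^nX=Z(\cdots(ZX)\cdots)$ and $Z^\omega=Z(Z(\cdots))$. Let

$$\mathsf T=\lambda xy.x,\qquad \mathsf F=\lambda xy.y,\qquad \mathsf 0=\lambda fx.x,\qquad \mathsf{Succ}=\lambda mfx.\,mf(fx),$$

$$\mathsf Y=\lambda f.(\lambda x.f(xx))(\lambda x.f(xx)),$$

$$G=\lambda pm.\,\langle\mathsf T\rangle\Big(m\,\langle\mathsf F\rangle\,\big(\mathsf Y(\lambda qb.\,b\,(p\,(\mathsf{Succ}\,m))\,q)\big)\Big).$$

The *Accordion* is $\mathsf A=\mathsf Y\,G\,\mathsf 0$, and its target is $\bar{\mathsf A}=\langle\mathsf T\rangle(\langle\mathsf F\rangle^\omega)$.

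Our counterexample uses only

$$W=\lambda x.\lambda w.\,w\,\langle x\rangle\,w,\qquad E=\langle E\rangle=\lambda b.\,b\,(\lambda b.\,b\,(\cdots)).$$

**Theorem.** *Let $(M,N)$ be either $(WWW,\;WEW)$ or $(\mathsf A,\bar{\mathsf A})$. Then*

1. *$\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ over every semiring with fractions;*
2. *there is no reduction $M\to^\infty N$.*

In both pairs the terms are closed and the source is finite. The statement for $(\mathsf A,\bar{\mathsf A})$ is exactly Theorem 4.4 of [4]. That paper also proves positive results, for finite terms and for uniform reduction. These are separate theorems, and we neither use nor reprove them.

**The previous proof.** The only earlier proof I know is that of [2, 4]. For (1), it collects $\mathcal T(\bar{\mathsf A})$ in slices along an infinite reduction, while constructing a sequence of remainders by induction. In full generality it uses a uniform resource reduction, a simulation theorem and a splitting lemma for that reduction, and the Taylor characterisation of unsolvable terms. For (2), it uses stratification, head factorisation, a full listing of the head reduction of $\mathsf A$, four cases, and two further inductive non-reachability lemmas.

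**What is new.**

* We keep the idea of collecting slices, but slice by size. This gives a closed formula for the reduction and a general limit lemma (Lemma 2). None of the auxiliary results just listed for (1) is needed.
* For the new pair, (2) follows by unfolding the definition of $\to^\infty$ twice. Sections 2–4 prove non-conservativity without appealing to any outside result.
* For the Accordion, one invariant replaces the four cases and both non-reachability lemmas: in every reduct, the outermost argument has a terminating weak head reduction (Section 5).

## 2. Definitions

The definitions are those of [4], with application written in the usual left-associative way.

### λ-terms

Terms are taken up to renaming of bound variables. They may be infinite, provided every infinite branch enters the argument of an application infinitely often. We write $\to$ for a β-step. A *weak head step* is a step

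$$(\lambda x.P)\,Q\,R_1\cdots R_k\;\to_w\;P[Q/x]\,R_1\cdots R_k\qquad(k\ge0).$$

The relation $\to^\infty$ is defined by three rules, in which the premise $Q\to^\infty Q'$ is coinductive:

$$\frac{M\to^*x}{M\to^\infty x}\qquad
\frac{M\to^*\lambda x.P\quad P\to^\infty P'}{M\to^\infty\lambda x.P'}\qquad
\frac{M\to^*PQ\quad P\to^\infty P'\quad Q\to^\infty Q'}{M\to^\infty P'Q'}.$$

We only ever read these rules from conclusion to premises.

### Resource terms

Resource terms are the finite terms

$$s::=x\mid\lambda x.s\mid s[t_1,\dots,t_k]\qquad(k\ge0),$$

where $\bar t=[t_1,\dots,t_k]$ is a multiset. The *size* $|s|\ge1$ is the number of variable, abstraction and application nodes. All constructors extend multilinearly to formal sums. We write $S_t$ for the coefficient of $t$ in a sum $S$.

If $u$ has exactly $k$ free occurrences $x_1,\dots,x_k$ of $x$, put

$$u\langle\bar t/x\rangle=\sum_{\sigma\in\mathfrak S_k}u[t_{\sigma(1)}/x_1,\dots,t_{\sigma(k)}/x_k].$$

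Otherwise put $u\langle\bar t/x\rangle=0$. Resource reduction $\to_r$ acts on finite sums with coefficients in $\mathbb N$. It applies the rule $(\lambda x.u)\bar t\to_r u\langle\bar t/x\rangle$ in any context, in one or more summands. Each application of the rule replaces a term by a sum of strictly smaller terms.

A family of sums is *summable* if each resource term occurs in only finitely many of its members. For possibly infinite sums over a semiring $\mathbb S$, *pointwise reduction* is defined by

$$\sum_i a_is_i\;\twoheadrightarrow\;\sum_i a_iS_i$$

whenever $s_i\to_r^*S_i$ for all $i$ and both families $(s_i)$ and $(S_i)$ are summable.

### Taylor expansion

The semiring $\mathbb S$ *has fractions* if every positive integer is invertible in it. The Taylor expansion is then given by

$$\mathcal T(x)=x,\qquad \mathcal T(\lambda x.P)=\lambda x.\mathcal T(P),\qquad
\mathcal T(PQ)=\sum_{k\ge0}\frac1{k!}\,\mathcal T(P)[\underbrace{\mathcal T(Q),\dots,\mathcal T(Q)}_{k}].\tag{T}$$

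These equations determine each coefficient $\mathcal T(M)_t$ by induction on $|t|$, even when $M$ is infinite.

**It suffices to work over $\mathbb Q_{\ge0}$.** Indeed, $m/n\mapsto m\cdot n^{-1}$ is a semiring homomorphism $\mathbb Q_{\ge0}\to\mathbb S$. It preserves Taylor expansions. It also preserves $\twoheadrightarrow$, because summability makes every coefficient a finite sum.

From now on, coefficients lie in $\mathbb Q_{\ge0}$. An *approximant* of $M$ is a resource term $s$ with $\mathcal T(M)_s>0$.

### Agreement near the root

Write $M\approx_nN$ when the syntax trees of $M$ and $N$ agree on their first $n$ levels. Formally, $M\approx_0N$ always holds, and $M\approx_{n+1}N$ means that the root constructors are the same and the corresponding immediate subterms are related by $\approx_n$.

Induction on $n$, using (T) and the rules for $\to^\infty$ respectively, gives two facts.

* **(F1)** If $M\approx_nN$ and $|t|\le n$, then $\mathcal T(M)_t=\mathcal T(N)_t$.
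* **(F2)** If $M\to^\infty N$, then for every $n$ there is an $M'$ with $M\to^*M'\approx_nN$.

## 3. The limit lemma

Let $M,N$ be finite terms. A *lift* from $M$ to $N$ assigns to each approximant $s$ of $M$ a finite sum $r(s)$ with coefficients in $\mathbb N$, such that:

* **(a)** $s\to_r^*r(s)$;
* **(b)** the family $(r(s))_s$ is summable, and the linear extension of $r$ satisfies $r(\mathcal T(M))=\mathcal T(N)$.

By positivity, all summands of $r(s)$ are approximants of $N$. Hence lifts compose. Summability is preserved because each term has finitely many predecessors under each factor.

A lift *shrinks* if every summand of $r(s)$ is strictly smaller than $s$, for all $s$. By (a), no lift increases size, so a composite shrinks as soon as one factor does.

The first lemma is the known simulation of a single β-step, written as a linear map (see [5, 9], and the uniform steps of [2, 4]). We include its proof.

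**Lemma 1.** *Every β-step between finite terms has a lift. A weak head step has a shrinking lift.*

*Proof.* For a step at the root, $(\lambda x.P)Q\to P[Q/x]$, put

$$r((\lambda x.u)\bar t)=u\langle\bar t/x\rangle.$$

This map satisfies (a) and shrinks. If $v$ occurs in $u\langle\bar t/x\rangle$, then $u$ is obtained from $v$ by replacing some disjoint subterms by $x$, and $\bar t$ lists those subterms. For a given $v$ there are finitely many such choices, so the family is summable.

Let $u^\circ$ be the result of putting $\mathcal T(Q)$ at every free occurrence of $x$ in $u$ and expanding multilinearly. If there are $k$ such occurrences, then

$$r\Big(\sum_{j\ge0}\frac1{j!}\,(\lambda x.u)[\underbrace{\mathcal T(Q),\dots,\mathcal T(Q)}_{j}]\Big)=u^\circ,$$

since only $j=k$ contributes, and each of the $k!$ permutations contributes $u^\circ/k!$. Thus $r(\mathcal T((\lambda x.P)Q))=\mathcal T(P)^\circ$.

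The linear operation $(-)^\circ$ sends $x$ to $\mathcal T(Q)$, fixes the other variables, and commutes with the constructors. By (T) and induction on $P$, we get $\mathcal T(P)^\circ=\mathcal T(P[Q/x])$. This proves (b).

Now suppose that $r$ lifts $X\to X'$. Lift the corresponding steps from $\lambda x.X$, from $XZ$ and from $ZX$ by

$$\lambda x.s\mapsto\lambda x.r(s),\qquad s\,\bar t\mapsto r(s)\,\bar t,\qquad s[t_1,\dots,t_k]\mapsto s[r(t_1),\dots,r(t_k)].$$

Property (a) holds because resource reduction is allowed in every context. Summability holds because an output term determines each input component up to finitely many choices. The equation in (b) follows from (T) by multilinearity.

A weak head step is built from a root step using only the second construction, which preserves shrinking. ∎

**Lemma 2 (limit lemma).** *Let $M_0\to^*M_1\to^*M_2\to^*\cdots$ be reductions of finite terms, each containing a weak head step. If $M_n\approx_nN$ for all $n$, then $\mathcal T(M_0)\twoheadrightarrow\mathcal T(N)$.*

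*Proof.* By Lemma 1, choose a shrinking lift $r_n$ from $M_n$ to $M_{n+1}$. For $k\ge n$, put $r_{n,k}=r_{k-1}\circ\cdots\circ r_n$, with $r_{n,n}$ the identity. Let $\pi_k$ be the linear map that keeps only the summands of size $k$.

We follow these lifts, and stop a summand at stage $k$ exactly when its size is $k$. That is, for an approximant $s$ of $M_n$, put

$$\Phi_n(s)=\sum_{k\ge n}\pi_k\big(r_{n,k}(s)\big).$$

Only indices $k\le|s|$ contribute, so this is a finite sum with coefficients in $\mathbb N$.

We claim that $s\to_r^*\Phi_n(s)$. The proof is by induction on $|s|$, for all $n$ at once. If $|s|=n$, then $\Phi_n(s)=s$. Otherwise the term $k=n$ vanishes, and

$$s\;\to_r^*\;r_n(s)\;\to_r^*\;\Phi_{n+1}(r_n(s))=\Phi_n(s).$$

Here $\Phi_{n+1}$ is extended linearly. The second reduction is the induction hypothesis applied to each summand of $r_n(s)$, all of which are smaller than $s$.

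Now fix a resource term $t$ and put $k=|t|$. Then $\Phi_0(s)_t=r_{0,k}(s)_t$, which is nonzero for only finitely many $s$. So the family $(\Phi_0(s))_s$ is summable. By (b) and (F1),

$$\sum_s\mathcal T(M_0)_s\,\Phi_0(s)_t=\big(r_{0,k}(\mathcal T(M_0))\big)_t=\mathcal T(M_k)_t=\mathcal T(N)_t.$$

The reductions $s\to_r^*\Phi_0(s)$, one for each approximant $s$ of $M_0$, therefore witness $\mathcal T(M_0)\twoheadrightarrow\mathcal T(N)$. ∎

## 4. Proof of the theorem for $WWW$

Put $E_0=W$ and $E_{n+1}=\langle E_n\rangle$. These are finite normal forms, and $E_n\approx_nE$. We have

$$W\,E_n\,W\;\to_w\;(\lambda w.\,w\,E_{n+1}\,w)\,W\;\to_w\;W\,E_{n+1}\,W.\tag{$*$}$$

Each displayed term has exactly one redex. So these terms, for $n\ge0$, are all the reducts of $WWW$.

**(1)** Apply Lemma 2 with $M_n=WE_nW$ and $N=WEW$.

**(2)** Suppose that $WWW\to^\infty(WE)W$. Reading the application rule backwards twice gives

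$$WWW\to^*(P_1P_2)\,Q\qquad\text{with}\qquad P_2\to^\infty E.$$

By $(*)$, $P_2=E_n$ for some $n$. Since $E_n$ is normal, (F2) gives $E_n\approx_mE$ for every $m$. This is impossible, because $E_n$ is finite and $E$ is infinite. ∎

This completes the proof of non-conservativity. The example is a λ-encoding of the first-order rule $f(x)\to f(g(x))$, a familiar source of reductions that converge without converging strongly. See [6] for that distinction.

## 5. Proof of the theorem for the Accordion

### Classical facts about finite terms

We use two textbook results.

* **Head factorisation** ([8]; [1, §11.4]). If $X\to^*X'$, then $X$ reduces to $X'$ by head steps followed by non-head steps. A head step is a weak head step under zero or more leading abstractions.
* **Substitution for parallel reduction** ([1, §3.2]). Let $\Rightarrow$ be Tait–Martin-Löf parallel reduction, which simultaneously contracts any set of redexes present in a term. If $P\Rightarrow P'$ and $Q\Rightarrow Q'$, then $P[Q/x]\Rightarrow P'[Q'/x]$.

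Let $\ell(X)\in\mathbb N\cup\{\infty\}$ be the length of the weak head reduction of $X$. The following consequence is also standard.

**Lemma 3.** *If $X\to^*X'$, then $\ell(X')\le\ell(X)$.*

*Proof.* It suffices to treat $X\Rightarrow X'$ with $\ell(X)$ finite. We use induction on $\ell(X)$. If $\ell(X)=0$, then $X$ is an abstraction or has the form $y\vec R$, and the same holds for $X'$.

Otherwise $X=(\lambda x.P)Q\vec R$. Then $X'$ is either $(\lambda x.P')Q'\vec R'$ or $P'[Q'/x]\vec R'$, where primes denote parallel reducts. In both cases the induction hypothesis gives

$$\ell(X')\le1+\ell(P'[Q'/x]\vec R')\le1+\ell(P[Q/x]\vec R)=\ell(X).\qquad∎$$

### The cycle of the Accordion

For closed $Z$, put $\mathsf Y_Z=(\lambda x.Z(xx))(\lambda x.Z(xx))$, so that $\mathsf YZ\to_w\mathsf Y_Z\to_wZ\,\mathsf Y_Z$. Define

$$c_n=\mathsf{Succ}^n\,\mathsf 0,\qquad A_n=\mathsf Y_G\,c_n,\qquad H_n=\lambda qb.\,b\,A_{n+1}\,q,\qquad Q_n=\mathsf Y_{H_n},$$

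$$L_n=\lambda b.\,b\,A_{n+1}\,Q_n,\qquad R_n=c_n\,\langle\mathsf F\rangle\,(\mathsf YH_n),\qquad B_n=\langle\mathsf F\rangle^n(\mathsf YH_n).$$

We first check that

$$\mathsf YH_n\to_wQ_n\to_w^*L_n\qquad\text{and}\qquad R_n\to_w^*B_n\to_w^*L_n.\tag{C1}$$

The first chain unfolds the fixed point. Next, $c_0UV\to_w^*V$ and $c_{n+1}UV\to_w^*c_nU(UV)$. Hence $c_nUV\to_w^*U^nV$, and in particular $R_n\to_w^*B_n$. Finally, if $X\to_w^*L_n$, then

$$\langle\mathsf F\rangle X\to_wX\,\mathsf F\to_w^*L_n\,\mathsf F\to_w\mathsf F\,A_{n+1}\,Q_n\to_w^*Q_n\to_w^*L_n.$$

Applying this $n$ times, starting from $X=\mathsf YH_n$, gives $B_n\to_w^*L_n$.

The weak head reduction of $\mathsf A$ therefore starts with $\mathsf A=(\mathsf YG)\,c_0\to_wA_0$, and then runs through the following cycle for $n=0,1,2,\dots$:

$$\begin{aligned}
A_n=\mathsf Y_G\,c_n&\;\to_w^*\;(\lambda m.\cdots)\,c_n\;\to_w\;\langle\mathsf T\rangle\,R_n\;\to_w\;R_n\,\mathsf T\;\to_w^*\;L_n\,\mathsf T\\
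&\;\to_w\;(\mathsf T\,A_{n+1})\,Q_n\;\to_w\;(\lambda y.A_{n+1})\,Q_n\;\to_w\;A_{n+1}.
\end{aligned}\tag{C2}$$

Here $\lambda m.\cdots$ is the contractum of $G\,\mathsf Y_G$. Both starred segments take place inside the function part of the outermost application.

### Proof of (1)

Put $M_0=\mathsf A$, and $M_n=\langle\mathsf T\rangle B_n$ for $n\ge1$. Then $M_n\approx_n\bar{\mathsf A}$. By (C1) and (C2), we have $M_0\to_w^+\langle\mathsf T\rangle R_1\to^*M_1$, and for $n\ge1$,

$$M_n\to_wB_n\,\mathsf T\to_w^*L_n\,\mathsf T\to_w^*\langle\mathsf T\rangle R_{n+1}\to^*M_{n+1}.$$

Lemma 2 gives $\mathcal T(\mathsf A)\twoheadrightarrow\mathcal T(\bar{\mathsf A})$. ∎

### Proof of (2)

We claim that **every reduct of $\mathsf A$ is an application $UV$ with $\ell(V)<\infty$.**

By (C2), every weak head reduct of $\mathsf A$ is an application whose argument is $c_n$, $R_n$, $\mathsf T$ or $Q_n$ for some $n$. These arguments have finite $\ell$: the terms $\mathsf T$ and $c_0$ are abstractions, $c_{n+1}$ becomes an abstraction in one step, and (C1) covers $R_n$ and $Q_n$.

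No leading abstraction ever appears in this reduction, so it is also the head reduction of $\mathsf A$. A non-head step from an application takes place inside its function or its argument. Head factorisation and Lemma 3 now prove the claim.

Suppose that $\mathsf A\to^\infty\langle\mathsf T\rangle(\langle\mathsf F\rangle^\omega)$. Then $\mathsf A\to^*UV$ with $V\to^\infty\langle\mathsf F\rangle^\omega$. By (F2), for every $k$ there is an $X$ with $V\to^*\langle\mathsf F\rangle^kX$. The latter term takes $k$ weak head steps to reach $X\,\mathsf F\cdots\mathsf F$. By Lemma 3, $\ell(V)\ge k$ for every $k$, which contradicts the claim. ∎
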